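# The triple linking number as half a cup square

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick associate a map $T^3\to S^2$ to each three-component link in $S^3$. They prove that its degrees are the pairwise linking numbers and that its Pontryagin invariant is twice Milnor's triple linking number. We give a short proof, valid for arbitrary linking numbers and with the exact sign. Gluing the boundary of $[0,1]\times T^3$ to itself turns the Pontryagin invariant into the square of a cohomology class on a product of two surfaces. Expanding that square gives the theorem.

## 1. The theorem

Let $T^3=(\mathbb R/2\pi\mathbb Z)^3$, oriented by its coordinates $(s,t,u)$. Let $L=(X,Y,Z)$ be an ordered oriented link in $S^3$, parametrized by $x(s),y(t),z(u)$. Put
$$p=\operatorname{Lk}(Y,Z),\qquad q=\operatorname{Lk}(Z,X),\qquad r=\operatorname{Lk}(X,Y),\qquad d=\gcd(p,q,r).$$
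Congruence modulo $0$ means equality.

Three distinct points $x,y,z\in S^3$ determine an oriented plane in $\mathbb R^4$, with positive basis $x-z,\ y-z$. The Grassmannian of oriented planes is $S^2\times S^2$. Projecting to either factor gives a point $g(x,y,z)\in S^2$. The *characteristic map* of $L$ is
$$g_L:T^3\to S^2,\qquad g_L(s,t,u)=g(x(s),y(t),z(u)).$$
Milnor's invariant $\mu$ and Pontryagin's invariant $\nu$ are recalled in §2. The main theorem of [1] is the following.

**Theorem A.**

(i) *The degrees of $g_L$ on the coordinate $(t,u)$-, $(u,s)$- and $(s,t)$-tori are $p$, $q$ and $r$.*

(ii) *If $L$ and $L'$ have the same pairwise linking numbers, then*
$$\nu(g_L,g_{L'})\equiv 2\big(\mu(L)-\mu(L')\big)\pmod{2d}.$$

It has an integral formula as a consequence. Let $\omega$ be the area form on $S^2$, normalized to total area $1$. Define the vector field $V_L$ by $g_L^*\omega=\iota_{V_L}(ds\wedge dt\wedge du)$. Let
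$$\varphi(P)=-\frac1{8\pi^3}\sum_{n\in\mathbb Z^3\setminus\{0\}}\frac{e^{in\cdot P}}{|n|^2}$$
be the fundamental solution of the Laplacian on $T^3$.

**Theorem B** [1]. *If $p=q=r=0$, then*
$$\mu(L)=\frac12\int_{T^3\times T^3}\big(V_L(P)\times V_L(Q)\big)\cdot\nabla\varphi(P-Q)\,dP\,dQ .$$

### Previous proofs

Two proofs of Theorem A are sketched in [1].

The first is carried out in full in [2]. It uses the Murakami–Nakanishi theorem on delta moves and the Mellor–Melvin formula for $\mu$ in terms of Seifert surfaces. It replaces $g_L$ by an asymmetric version and puts the link in generic position with respect to an open book. It then follows the framed preimage of a point through a delta move. Its authors call this proof "long and detailed" in [3], where they transfer the result to $\mathbb R^3$.

The second uses a presentation of the Habegger–Lin group of homotopy string links. It also uses the presentations of $\pi_1\operatorname{Maps}(T^2,S^2)$ due to Fox and to Larmore and Thomas [7], and framed-link arguments to match the generators.

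Koschorke [6] had earlier obtained the case $p=q=r=0$ up to sign. Later work treats homotopy Brunnian links [4] and string links [5] with any number of components. I know of no other proof of Theorem A for arbitrary linking numbers.

### What is new

The new contribution is the proof of (ii). It shows that **(ii) is a formal consequence of (i)**, by one cohomology computation. The same computation produces the factor $2$, the sign and the modulus $2d$.

The proof needs no delta moves, Seifert surfaces, framed links, string links or mapping spaces. It does not use Milnor's classification of three-component links, and it does not compute $\nu$ on any example. Its inputs are the definitions and invariance properties in §2, general position, the theorems of Stokes and Künneth, and the intersection form of a surface.

Several ideas are borrowed. Viewing the Hopf invariant as a cup square is due to Steenrod [10]. The expectation that a commutator contributes $2$ to $\nu$ comes from the algebraic sketch in [1]. The use of symmetry and stereographic projection for (i) also comes from [1].

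## 2. Definitions

Loops are piecewise smooth and are composed from left to right. We write $[a,b]=aba^{-1}b^{-1}$. Boundaries are oriented with the outward normal first.

**The map $g$.** Identify $\mathbb R^4$ with the quaternions and $S^2$ with the unit imaginary quaternions. The two projections send a plane with positive orthonormal basis $a,b$ to $b\bar a$ and $\bar ab$. The expressions $\operatorname{Im}(b\bar a)$ and $\operatorname{Im}(\bar ab)$ are bilinear and alternating. So $g(x,y,z)$ is the direction of
$$\operatorname{Im}\big((y-z)\overline{(x-z)}\big)\qquad\text{or}\qquad \operatorname{Im}\big(\overline{(x-z)}(y-z)\big),\tag{1}$$
according to the factor chosen.

These are the conventions of [2, 3]. The coordinate formula in [1, §3] gives the antipode of the first map, which amounts to reversing the orientation of $S^2$. That changes the sign of the degrees but affects neither $\nu$ nor Theorem B.

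**Milnor's invariant.** Given a word $w$ in letters $m_i^{\pm1}$, substitute $m_i=1+\kappa_i$ and expand as a power series in noncommuting variables $\kappa_i$. Let $e_1(w)$, $e_2(w)$, $e_{12}(w)$ be the coefficients of $\kappa_1$, $\kappa_2$, $\kappa_1\kappa_2$. Then $e_i(w)$ is the exponent sum of $m_i$, and
$$e_{12}(vw)=e_{12}(v)+e_{12}(w)+e_1(v)e_2(w).\tag{2}$$

Let $G=\pi_1(S^3\setminus L)$. Meridians $m_1,m_2,m_3$ of $X,Y,Z$ generate $G/[G,[G,G]]$. Represent a longitude of $Z$ in this quotient by a word $w$, and set
$$\mu(L)=e_{12}(w)\bmod d.$$
This residue is independent of all choices. It is invariant under *link homotopy*, in which each component may cross itself but not the others [8].

Put $M=S^3\setminus(X\cup Y)$ and $\pi=\pi_1M$. Killing $m_3$ turns $G$ into $\pi$, and $e_{12}$ ignores the letter $m_3$. So we may equally take $w$ to be any word in $m_1,m_2$ that represents the loop $z$, up to conjugacy, in $\pi/[\pi,[\pi,\pi]]$.

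**Pontryagin's invariant.** By Whitehead's formula [11], the Hopf invariant of a smooth map $f:S^3\to S^2$ is $\int_{S^3}A\wedge dA$, where $dA=f^*\omega$.

Suppose $f,f':T^3\to S^2$ have the same degrees $p,q,r$. Then they are homotopic on the $2$-skeleton. Hence there is a map
$$\Phi:([0,1]\times T^3)\setminus\operatorname{int}B\longrightarrow S^2,\qquad \Phi|_{0\times T^3}=f',\quad \Phi|_{1\times T^3}=f,\tag{3}$$
where $B$ is a small ball inside the open $4$-cell. The value of the difference cocycle is the Hopf invariant of $\Phi|_{\partial B}$. Its residue modulo $2d$ is $\nu(f,f')$, and it depends only on the homotopy classes of $f$ and $f'$ [9].

## 3. Proof of Theorem A

### Step 1. The degrees

We prove (i) for any three loops with pairwise disjoint images, embedded or not.

The oriented plane of a triangle is unchanged by cyclic permutations of its vertices. So it suffices to treat the $(s,t)$-torus, on which $z$ is a fixed point.

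The first expression in (1) is invariant under right multiplication of $x,y,z$ by a unit quaternion. The second is invariant under left multiplication. These rotations preserve linking numbers, so we may assume $z=-1$.

Let $\xi,\eta$ be the images of $x,y$ under the orientation-preserving stereographic projection $x\mapsto \operatorname{Im}x/(1+\operatorname{Re}x)$. Then $x-z$ and $y-z$ are positive multiples of $1+\xi$ and $1+\eta$. So (1) is a positive multiple of
$$\eta-\xi\pm\xi\times\eta .$$
The cross product is orthogonal to the nonzero vector $\eta-\xi$. Scaling it to zero therefore gives a homotopy to the Gauss map $(\eta-\xi)/|\eta-\xi|$, whose degree is $\operatorname{Lk}(X,Y)$. This proves (i).

### Step 2. The two links differ by commutators

Both sides of (ii) are link homotopy invariants of $L$ and $L'$. We use this to arrange that $x=x'$ and $y=y'$.

By general position, homotopic knots in a $3$-manifold are related by ambient isotopies and self-crossing changes. Further components can be carried along by the isotopies. They can also be kept away from the crossing changes, each of which takes place in a thin neighbourhood of an arc.

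First move $X$ and $X'$ in this way to the same great circle. Its complement is an open solid torus, in which $Y$ and $Y'$ are homotopic because both link the circle $r$ times. Then move $Y$ to $Y'$.

Now $z$ and $z'$ are loops in the same space $M=S^3\setminus(X\cup Y)$. They have the same linking numbers with $X$ and $Y$, so they are homologous in $M$. Hence $z$ is freely homotopic in $M$ to a concatenation
$$[a_1,b_1]\cdots[a_n,b_n]\,a_0,\qquad a_0=z',\tag{4}$$
of loops based at $z'(0)$. Replace $z$ by this loop. This changes $g_L$ by a homotopy and preserves the conjugacy class that defines $\mu(L)$. Put
$$D=\sum_{i=1}^n\Big(\operatorname{Lk}(X,a_i)\operatorname{Lk}(Y,b_i)-\operatorname{Lk}(X,b_i)\operatorname{Lk}(Y,a_i)\Big).$$

### Step 3. The Milnor invariants differ by $D$

Applying (2) to $vw=[v,w]\,wv$ gives
$$e_{12}([v,w])=e_1(v)e_2(w)-e_1(w)e_2(v).$$
Represent each $a_i$ and $b_i$ by a word in $m_1,m_2$, modulo $[\pi,[\pi,\pi]]$. The exponent sums of such a word are the linking numbers of the loop with $X$ and $Y$. Commutators have exponent sums zero, so by (2) the function $e_{12}$ is additive over the factors $[a_i,b_i]$ and $a_0$ of (4). Therefore
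$$\mu(L)-\mu(L')\equiv D\pmod d.\tag{5}$$

### Step 4. The Pontryagin invariant is a square

Choose $\Phi$ as in (3), with $f=g_L$ and $f'=g_{L'}$. Let $H$ be the Hopf invariant of $\Phi|_{\partial B}$, so that $H$ represents $\nu(g_L,g_{L'})$.

Cut $[0,1]\times T^3$ along $u=0$. The result is $T^2\times R$, where $T^2$ has coordinates $(s,t)$ and $R=[0,1]\times[0,2\pi]$ has coordinates $(h,u)$. The orientations $(h,s,t,u)$ and $(s,t,h,u)$ agree. Label the boundary of $R$ as follows.

- Subdivide the right side and label it, going upwards, by the word (4).
- Label the left side, going upwards, by $a_0$.
- Label the top and the bottom, both going leftwards, by a new letter $b_0$.

Read counterclockwise from $(1,0)$, the boundary spells
$$[a_1,b_1]\cdots[a_n,b_n]\,[a_0,b_0].$$
Gluing equally labelled edges gives a closed oriented surface $S$ of genus $n+1$. Put $N=T^2\times S$.

The map $\Phi$ respects this gluing. Over the two edges $b_0$, the gluing only undoes the cut. Over any other edge, labelled by a loop $\ell$ in $M$, the map $\Phi$ is the characteristic map of $(x,y,\ell)$. So $\Phi$ descends to a map $N\setminus\operatorname{int}B\to S^2$, which we make smooth by a homotopy.

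Near $\partial B$ write $\Phi^*\omega=dA$, and extend the $1$-form $A$ over $B$. Let $\Omega$ be the closed form on $N$ equal to $\Phi^*\omega$ outside $B$ and to $dA$ inside. Its class $c$ is integral, because deleting a ball from $N$ does not change $H^2$. Outside $B$ we have $\Omega\wedge\Omega=\Phi^*(\omega\wedge\omega)=0$. By Stokes' theorem,
$$\int_Nc^2=\int_BdA\wedge dA=\int_{\partial B}A\wedge dA=H.\tag{6}$$

### Step 5. Expanding the square

Let $\sigma,\tau\in H^1(T^2)$ be the classes of $ds/2\pi$ and $dt/2\pi$. By the Künneth formula,
$$c=r\,\sigma\tau+\alpha\sigma+\tau\beta+\gamma$$
for integral classes $\alpha,\beta\in H^1(S)$ and $\gamma\in H^2(S)$. The first coefficient is $r$ by Step 1.

For each edge $\ell\ne b_0$, apply Step 1 to the $3$-torus $T^2\times\ell$. Evaluating $c$ on its $(u,s)$- and $(t,u)$-tori gives
$$\alpha(\ell)=\operatorname{Lk}(X,\ell),\qquad \beta(\ell)=\operatorname{Lk}(Y,\ell).$$
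In particular $\alpha(a_0)=q$ and $\beta(a_0)=p$. The standard formula for the intersection form of a surface (Riemann's bilinear relation) now gives
$$\int_S\alpha\beta=\sum_{i=0}^n\big(\alpha(a_i)\beta(b_i)-\alpha(b_i)\beta(a_i)\big)=D+q\,\beta(b_0)-p\,\alpha(b_0).$$
Since $c^2=2\,\sigma\tau\,(\alpha\beta+r\gamma)$, equation (6) becomes
$$H=2\Big(D+q\,\beta(b_0)-p\,\alpha(b_0)+r\int_S\gamma\Big)\equiv 2D\pmod{2d}.$$
Together with (5), this proves (ii). ∎

## 4. Proof of Theorem B

This deduction follows [1]. Let $L'$ consist of three tiny circles near three distinct points. Then $\mu(L')=0$, and $g_{L'}$ is nearly constant and hence null-homotopic. Theorem A gives $2\mu(L)=\nu(g_L,\text{const})$ in $\mathbb Z$.

Take a smooth $\Phi$ as in (3), with $f=g_L$ and $f'$ constant. Restriction from the domain of $\Phi$ to $0\times T^3$ is an isomorphism on $H^2$, so $\Phi^*\omega=dA$ globally. The form $A\wedge dA$ is closed and restricts to zero on $0\times T^3$. By Stokes' theorem,
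$$2\mu(L)=\int_{\partial B}A\wedge dA=\int_{1\times T^3}A\wedge g_L^*\omega .$$
Since $g_L^*\omega$ is exact, adding a closed form to $A$ does not change the last integral. Writing $V=V_L$, we obtain
$$2\mu(L)=\int_{T^3}W\cdot V\qquad\text{for any } W \text{ with } \operatorname{curl}W=V.\tag{7}$$

Being a curl, $V$ has zero divergence and zero mean. The Fourier series of $\varphi$ shows that $\Delta\varphi=\delta-1/(8\pi^3)$. Hence $W=-\operatorname{curl}(\varphi*V)$ satisfies
$$\operatorname{curl}W=\Delta(\varphi*V)-\nabla\operatorname{div}(\varphi*V)=V.$$
By elliptic regularity, $\varphi$ is smooth away from $0$, and near $0$ it differs from $-1/(4\pi|P|)$ by a smooth function. So $\nabla\varphi$ is integrable, and
$$W(P)=\int_{T^3}V(Q)\times\nabla\varphi(P-Q)\,dQ .$$
Substituting this in (7) proves Theorem B. ∎

## 5. Two complements

The later papers [2, 3] state Theorem A in other forms. These follow quickly and are not needed above.

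### Euclidean space

Steps 2–5 use nothing about $g$ except its continuity and the conclusion of Step 1. They also work in $\mathbb R^3$, where the complement of a round circle again has fundamental group $\mathbb Z$. So (ii) holds for *every* continuous map to $S^2$, defined on triples of distinct points of $S^3$ or $\mathbb R^3$, whose degrees are the linking numbers.

The Euclidean map of [3] is the direction of
$$a+b+c+b\times c+c\times a+a\times b,$$
where now $a,b,c$ are the unit vectors along $z-y$, $x-z$, $y-x$. It is cyclically symmetric. To find its degree on the $(s,t)$-torus, move $z$ to infinity in the complement of $X\cup Y$, eventually in a fixed direction $e$. The vector tends uniformly to $c+2\,c\times e$. Scaling the second term to zero leaves the Gauss map $c$. Thus (i), and hence (ii), holds for this map too.

### An absolute normalization

As in [2], one can make $\nu$ an invariant of a single map by comparing with base maps. Take three disjoint tubes in $T^3$, one in each coordinate direction, each the product of a coordinate circle and a small square. Let $f_{pqr}$ be a map with degrees $p,q,r$ that is constant outside the tubes and independent of the circle coordinate inside each tube. Then
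$$\nu(g_L,f_{pqr})\equiv2\mu(L)\pmod{2d}.$$
By Theorem A, it suffices to find one link $L_0$ with $\mu(L_0)\equiv0$ and $g_{L_0}\simeq f_{pqr}$.

Cut a great circle into three arcs, and let $x_0,y_0,z_0$ run once forth and back along them. The points $x_0(s),y_0(t),z_0(u)$ are distinct except on three disjoint coordinate circles of $T^3$. Centre the tubes on these circles. Off the circles, the three points always span the same oriented plane, so $g(x_0,y_0,z_0)$ is a constant $e$.

Let $L_0$ be a link uniformly close to $(x_0,y_0,z_0)$, made of three thin loops whose adjacent ends are twisted together in small balls to give linking numbers $p,q,r$. Its third component reads $m_1^qm_2^p$, so $\mu(L_0)\equiv pq\equiv0$.

If the approximation is close enough, $g_{L_0}$ maps the complement of the tubes into the hemisphere centred at $e$. In the tube parallel to the $u$-axis, $x$ and $y$ stay away from the third arc. Shrinking $z$ to a point along that arc makes the map independent of $u$ on this tube, while the boundary of the tube still maps into the hemisphere. Do the same in the other two tubes. Finally, compose with a degree-one map $S^2\to S^2$ that collapses the hemisphere to $e$. The three homotopies then extend by the constant $e$ and give $g_{L_0}\simeq f_{pqr}$.

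## References

1. D. DeTurck, H. Gluck, R. Komendarczyk, P. Melvin, C. Shonkwiler, D. S. Vela-Vick, *Triple linking numbers, ambiguous Hopf invariants and integral formulas for three-component links*, arXiv:0901.1612.
2. The same authors, *Generalized Gauss maps and integrals for three-component links: toward higher helicities for magnetic fields and fluid flows*, J. Math. Phys. 54 (2013), 013515. Preprint version: *Pontryagin invariants and integral formulas for Milnor's triple linking number*, arXiv:1101.3374.
3. The same authors and H. Nuchi, *Generalized Gauss maps and integrals for three-component links: toward higher helicities for magnetic fields and fluid flows, part II*, Algebr. Geom. Topol. 13 (2013), 2897–2923.
4. F. R. Cohen, R. Komendarczyk, C. Shonkwiler, *Homotopy Brunnian links and the κ-invariant*, arXiv:1208.4587.
5. F. R. Cohen, R. Komendarczyk, R. Koytcheff, C. Shonkwiler, *Homotopy string links and the κ-invariant*, arXiv:1504.03233.
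6. U. Koschorke, *A generalization of Milnor's μ-invariants to higher-dimensional link maps*, Topology 36 (1997), 301–324.
7. L. L. Larmore, E. Thomas, *On the fundamental group of a space of sections*, Math. Scand. 47 (1980), 232–246.
8. J. Milnor, *Isotopy of links*, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280–306. See also *Link groups*, Ann. of Math. 59 (1954), 177–195.
9. L. Pontryagin, *A classification of mappings of the three-dimensional complex into the two-dimensional sphere*, Mat. Sbornik 9 (1941), 331–363.
10. N. E. Steenrod, *Cohomology invariants of mappings*, Ann. of Math. 50 (1949), 954–988.
11. J. H. C. Whitehead, *An expression of Hopf's invariant as an integral*, Proc. Nat. Acad. Sci. USA 33 (1947), 117–123.
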